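# The Topological Fluid Is the Ground State of the Doped Flux Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the topological instability of Wiegmann's holon–spinon model with a static abelian gauge field and sufficiently light holons. Among all smooth periodic fields, with no restriction on total flux, sign or size, the energy is minimized only by the two uniform fields whose zero modes hold all the dopants. The proof rests on a new sharp inequality between the energy of the Dirac sea and the number of its low-lying modes.

## 1. Criterion for Topological Instability

### 1.1 Zero Modes and the Dirac Sea

The topological mechanism of superconductivity [1] rests on one assertion: a doped Dirac system generates a gauge flux whose zero modes absorb the dopants. The argument in [1, §4.2] compares such a state with the flux-free one at small doping. That the flux forms a uniform liquid is an assumption [1, §4.4].

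The index theorem does not settle the matter. A field made of large domains of opposite sign can have zero index and still have many modes of exponentially small energy. We need the cost of all low modes, including those that the index does not protect.

Let $B=\operatorname{curl}a$ be smooth on $\mathbb R^2$ and periodic with respect to some lattice. Its flux per cell may be any real number. Put
$$\Pi=-i\nabla-a,\qquad D=\Pi_1+i\Pi_2,\qquad \mathcal D=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},$$
$$H_+=D^*D=\Pi^2-B,\qquad H_-=DD^*=\Pi^2+B .$$
We write $\langle\cdot\rangle$ for the spatial mean and $\tau$ for the trace per unit area. Define
$$N_B(\lambda)=\tau\,1(\mathcal D^2\le\lambda),\qquad d_t[B]=\tau\, e^{-t\mathcal D^2}-\frac1{2\pi t}.$$
The energy density of the Dirac sea is $-\tau\sqrt{\mathcal D^2+m^2}$ minus its value at $B=0$. In proper-time form it is
$$E_m[B]=\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-m^2t}\,d_t[B]\,dt .\tag{1}$$
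For a uniform field $b>0$ this equals
$$e_m(b)=\frac1{4\pi^{3/2}}\int_0^\infty t^{-3/2}e^{-m^2t}\Big(b\coth bt-\frac1t\Big)dt .$$

**Theorem 1.** *There is a universal constant $c_*>0$ such that, for all $m\ge0$, all $b>0$ and all smooth periodic $B$,*
$$E_m[B]\ \ge\ e_m(b)+e_m'(b)\,\big(2\pi N_B(c_*b)-b\big).\tag{2}$$
*Equality holds if and only if $B\equiv b$ or $B\equiv-b$.*

Thus the uniform field is the cheapest way to produce a given density of low modes. The inequality has no error term and no ultraviolet cutoff.

### 1.2 The Model of Holons and Spinons

We take the continuum model of the doped flux phase [1, §4.1 and §5.4] and keep only its abelian gauge field. The Dirac operator has two valleys,
$$H=(\mathcal D+m\sigma_3)\oplus(\mathcal D-m\sigma_3).$$
Spinons have Hamiltonian $H$ and two spin states. Holons are taken to be spinless fermions with Hamiltonian $(H^2-m^2)/2M$. As in the adiabatic treatment of [1], the gauge field is static and has no energy of its own.

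A *state* of doping $\delta>0$ consists of a field $B$ and one-body density matrices $0\le\gamma_h,\gamma_s\le1$ that commute with the magnetic translations of a period lattice of $B$. Put
$$Q=\gamma_s-1(H<0)-\tfrac12\,1(H=0).$$
We require $Q$ and $|H|^{1/2}Q|H|^{1/2}$ to be $\tau$-trace class, and $\tau\gamma_h=-\tau Q=\delta$. The energy density is
$$\mathcal E=\frac1{2M}\tau\big((H^2-m^2)\gamma_h\big)+2E_m[B]+\tau(HQ).\tag{3}$$
The local constraints of [1] say that the densities and currents of $\gamma_h$ and $Q$ cancel at each point. The next theorem holds whether or not they are imposed.

**Theorem 2.** *There is a universal $c_0>0$ such that, if $M\le c_0\sqrt{m^2+\delta}$, then*
$$\min\mathcal E=m\delta+2e_m(\pi\delta).$$
*Up to gauge transformations there are exactly two minimizers:*
$$B\equiv\pm\pi\delta,\qquad \gamma_h=1(H^2=m^2),\qquad\gamma_s=1(H<-m).$$

The condition on $M$ corresponds to the regimes of a large gap and of fast holons in [1, §4.3 and §5.1]. If $M\le c_0m$, the theorem covers every doping.

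### 1.3 Earlier Work

The rule of one flux quantum per particle was proposed in [2]. On the square lattice Lieb proved it at half filling [3]. Zhang [4] recently proved it at fillings $1/3$, $1/4$ and $1/5$, with computer assistance. These results concern isolated fillings and do not reach a doped Dirac point. Spontaneous flux near a Dirac point has been studied variationally and numerically [5].

For the Dirac sea, the classical nonperturbative results are the diamagnetic inequality $E_m\ge0$ and Fry's determinant bounds, which bound $E_m$ from above for fields of one sign [6].

The low modes of $\mathcal D$ have been studied in three ways. The Aharonov–Casher theorem [7] counts exact zero modes. Magnetic Lieb–Thirring inequalities [8] give bounds with non-sharp constants. Strong-field asymptotics [8, 9] count modes by the absolute flux, but only to leading order. To identify a minimizer one needs a bound that is exact at finite field, as (2) is.

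The proof has two parts. In Section 3 we bound $E_m[B]$ from below in terms of a smoothed field $\beta$, using a chiral rotation that runs with the proper time. In Section 4 we bound the number of low modes from above in terms of the same field. The errors of the second bound are paid for by the surplus in the first.

## 2. Anomalous Identities

### 2.1 Conventions

The letters $c,C$ denote positive universal constants, and $C_\eta$ depends only on $\eta$. Write
$$\theta_\pm(t,x)=e^{-tH_\pm}(x,x)>0,\qquad \sigma_t=\theta_+-\theta_-.$$
We use the standard expansions as $t\to0$,
$$\theta_\pm=\frac{1\pm tB+O(t^2)}{4\pi t},\qquad d_t=\frac{t\langle B^2\rangle}{6\pi}+O(t^2).\tag{4}$$
They are uniform in $x$ and on compact smooth families of fields.

The functional $\tau$ is a semifinite trace on the operators that commute with the magnetic translations. Hölder's inequality, singular values and the min–max principle therefore work as for the ordinary trace [10].

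Let $V,W\ge0$ be bounded and periodic, let $s>0$ and $p>1$, and put $R=(\Pi^2+V+s)^{-1}$. The Araki–Lieb–Thirring inequality [11] and the diamagnetic bound on the heat kernel give, in turn,
$$\tau\big(R^{1/2}WR^{1/2}\big)^p\le\tau(W^pR^p)\le\frac{s^{1-p}}{4\pi(p-1)}\langle W^p\rangle .\tag{5}$$

### 2.2 Index, Ward Identity and Chiral Rotation

Define the truncated action
$$S_T[B]=\int_0^Td_t[B]\,\frac{dt}t .$$
The following identities are forms of the index theorem, of gauge invariance, and of the chiral Jacobian [12]. A relative of (7), going back to Berger and Shaw, was used for Dirichlet eigenvalues in [13].

**Lemma 1.** *Let $g$ be bounded with $g(\lambda)=O(\lambda^{-2})$, and let $y$ be real, smooth and periodic. Put $B_r=B+r\Delta y$. Then*
$$\tau g(H_+)-\tau g(H_-)=g(0)\frac{\langle B\rangle}{2\pi},\tag{6}$$
$$\int_0^t\big(e^{-(t-s)H_+}e^{-sH_-}\big)(x,x)\,ds=\frac1{4\pi},\tag{7}$$
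$$\partial_rS_t[B_r]=4\Big\langle y\Big(\sigma_t[B_r]-\frac{B_r}{2\pi}\Big)\Big\rangle .\tag{8}$$

*Proof.* The polar decomposition of $D$ makes $H_+$ and $H_-$ unitarily equivalent off their kernels. So the left side of (6) is $g(0)$ times a constant. Taking $g=e^{-t\lambda}$ and using (4) identifies the constant.

Let $z=x_1+ix_2$, so that $[D,z]=0$ and $[D^*,z]=-2i$. Let $I(t)$ be the operator whose diagonal appears in (7). Duhamel's formula gives
$$[D^*e^{-tH_-},z]=-2i\big(e^{-tH_-}-H_+I(t)\big)=-2i\,I'(t).$$
The left side has a smooth kernel that vanishes on the diagonal. Hence $I(t)(x,x)$ does not depend on $t$. By the Feynman–Kac–Itô formula the integrand of (7) is $(1+o(1))/4\pi t$ as $t\to0$, uniformly in $s$. This proves (7).

The field $B_r$ belongs to $D_r=e^{-ry}De^{ry}$. Therefore $\partial_rH_+=yH_++H_+y-2D^*yD$, and
$$\partial_r\tau e^{-tH_+}=-2t\,\tau\big(yH_+e^{-tH_+}-yH_-e^{-tH_-}\big)=2t\,\partial_t\langle y\sigma_t\rangle .$$
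By (6), $\tau e^{-tH_-}$ has the same derivative. So $\partial_rd_t=4t\,\partial_t\langle y\sigma_t\rangle$. Integrate against $dt/t$ and use $\sigma_t\to B_r/2\pi$ as $t\to0$. ∎

### 2.3 A Logarithmic Mean

Let $L(x_1,x_2)=\int_0^1x_1^sx_2^{1-s}ds$ be the logarithmic mean.

**Lemma 2.** *For every real bounded periodic $w$,*
$$\big\langle w^2L(\theta_+,\theta_-)\big\rangle\ge\frac{\langle w\rangle^2}{4\pi t}.$$

*Proof.* The form
$$\Phi(v,w)=\int_0^1\tau\big(\bar v\,e^{-stH_+}\,w\,e^{-(1-s)tH_-}\big)ds$$
is nonnegative. By (7), $\Phi(w,1)=\langle w\rangle/4\pi t$. The Cauchy–Schwarz inequality then gives $\Phi(w,w)\ge\langle w\rangle^2/4\pi t$.

For an upper bound we interpolate, as in Lieb's concavity theorem [14]. Fix $s\in(0,1)$, put $w_\zeta=w(\theta_+/\theta_-)^{(s-\zeta)/2}$, and consider
$$\Psi(\zeta)=\tau\big(w_\zeta e^{-\zeta tH_+}w_\zeta e^{-(1-\zeta)tH_-}\big).$$
This function is bounded and continuous on $0\le\operatorname{Re}\zeta\le1$ and analytic inside. On each boundary line one of the exponentials is unitary. Hence $|\Psi|\le\langle|w_\zeta|^2\theta_-\rangle$ on the left line and $|\Psi|\le\langle|w_\zeta|^2\theta_+\rangle$ on the right line.

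Both bounds equal $\langle w^2\theta_+^s\theta_-^{1-s}\rangle$. By the three lines theorem this also bounds $\Psi(s)$. Integrate over $s$. ∎

## 3. Energy of the Dirac Sea

By scaling it suffices to prove Theorem 1 for $b=1$, uniformly in $m$.

### 3.1 A Running Chiral Rotation

The function $v\coth v$ is strictly convex. Denote its derivative by $\alpha(v)$. On $[0,\infty)$ it increases from $0$ to $1$, with $c\min(v,1)\le\alpha(v)\le\min(v,1)$. Define
$$A(T)=\int_0^T\alpha(t)\frac{dt}t,\qquad k(\xi)=\Big[\inf_{v\in\mathbb R}\,(v\coth v-\xi v)\Big]^{1/2}\quad(|\xi|\le1).$$
The function $k$ is even, concave, and smooth on $(-1,1)$. It satisfies $k(0)=1$ and $k(\alpha(t))=t/\sinh t$.

Setting $\theta_+/\theta_-=e^{2v}$ in the definition of $k$ gives the pointwise inequality
$$\theta_++\theta_-\ge\xi\,\sigma_t+2k(\xi)^2L(\theta_+,\theta_-).\tag{9}$$
For $\xi=\pm\alpha(t)$, equality requires $\theta_+/\theta_-=e^{\pm2t}$.

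Take $\xi=\alpha(t)y(x)$, average over $x$, and apply Lemma 2 with $w=k(\xi)$. This gives
$$2\pi d_t[B]\ge2\pi\alpha\langle y\sigma_t\rangle+\frac{\langle k(\alpha y)\rangle^2-1}{t},\qquad\alpha=\alpha(t).$$
For $B=y=1$ this is an equality. Subtract that case and use $X^2-X_0^2\ge2X_0(X-X_0)$:
$$2\pi\big(d_t[B]-d_t[1]\big)\ge\alpha\,\big(2\pi\langle y\sigma_t\rangle-1\big)+\frac{\langle q_t(y)\rangle}t,\tag{10}$$
where
$$q_t(y)=2k(\alpha)\big(k(\alpha y)-k(\alpha)\big).$$

The right side of (10) contains $\sigma_t$, which depends on $B$ in a complicated way. We cancel it against the variation (8).

**Proposition 1.** *Let $y$ be real, periodic and Lipschitz, with $\alpha(T)|y|\le1$. Then, with $A=A(T)$,*
$$2\pi\big(S_T[B]-S_T[1]\big)\ge A\big(\langle yB\rangle-1\big)-\frac{A^2}8\langle|\nabla y|^2\rangle+\int_0^T\langle q_t(y)\rangle\frac{dt}{t^2}.\tag{11}$$

*Proof.* By mollification we may assume that $y$ is smooth. Put
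$$r(t)=\tfrac14\big(A(T)-A(t)\big),\qquad J(t)=2\pi\big(S_t[B_{r(t)}]-S_t[1]\big).$$
Then $J(0)=0$, and $J(T)$ is the left side of (11). Since $r'=-\alpha/4t$, equation (8) gives
$$tJ'(t)=2\pi\big(d_t[B_r]-d_t[1]\big)-\alpha\big\langle y\,(2\pi\sigma_t[B_r]-B_r)\big\rangle .$$
Apply (10) to the field $B_r$. The terms with $\sigma_t$ cancel, leaving
$$tJ'(t)\ge\alpha\big(\langle yB\rangle-r(t)\langle|\nabla y|^2\rangle-1\big)+\frac{\langle q_t(y)\rangle}t .$$
Integrate, using $\int_0^T\alpha\,r\,dt/t=A^2/8$. ∎

We need two bounds on $q_t$. If $|y|\le1$, concavity gives $k(\alpha y)-k(\alpha)\ge(1-|y|)(1-k(\alpha))$. Hence
$$\int_0^Tq_t(y)\frac{dt}{t^2}\ge c\min(T,1)\,(1-|y|).\tag{12}$$
If $|y|\ge1$ and $\alpha(T)|y|\le\frac12$, we use $|k'(\xi)|\le C|\xi|$ on $[-\frac12,\frac12]$ and $\alpha(t)\le t$. For a universal $C_2\ge1$ this gives
$$\int_0^Tq_t(y)\frac{dt}{t^2}\ge-C_2A(T)(y^2-1).\tag{13}$$

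### 3.2 The Smoothed Field

Let $h(u)=u/(1-u^2)^2$. This is an increasing bijection from $(-1,1)$ onto $\mathbb R$, and
$$h'\le C(1+|h|^{3/2}).\tag{14}$$
For $U>0$, the equation
$$-U\Delta u+h(u)=B$$
has the constant subsolution $h^{-1}(\min B)$ and the constant supersolution $h^{-1}(\max B)$. It therefore has a smooth periodic solution with $|u|<1$. Define
$$\beta=h(u)=B+U\Delta u .$$

The fields $B$ and $\beta$ differ by a bounded chiral rotation: $D_\beta=e^{-Uu}D_Be^{Uu}$. Multiplication by $e^{\mp Uu}$ therefore changes Rayleigh quotients of $H_\pm$ by at most a factor $e^{4U}$. By min–max,
$$N_B(e^{-4U}\lambda)\le N_\beta(\lambda).\tag{15}$$

For $0<\eta\le1$, define a softened sign of $\beta$ by
$$f=\max\big(-1,\min(1,\beta/\eta)\big).\tag{16}$$

**Proposition 2.** *There are universal constants $c_1\in(0,1]$, $C_1$ and $K_1\ge1$ such that, for $\eta\le c_1$, $U\ge C_1/\eta$ and all $m\ge0$,*
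$$\frac{E_m[B]-e_m(1)}{e_m'(1)}\ge\langle|\beta|\rangle-1+c_1\Sigma,\tag{17}$$
*where*
$$\Sigma=\langle1-|f|\rangle+U\eta\,\langle|\nabla f|^2\rangle+\big\langle|\beta|^{5/4}1_{|\beta|>2K_1}\big\rangle .$$

The three terms of $\Sigma$ measure regions of weak field, domain walls, and regions of strong field.

*Proof.* **Weights.** By Fubini's theorem, (1) reads
$$E_m=\int_0^\infty\omega(T)S_T\,dT,\qquad \omega(T)=\frac{T^{-3/2}}{2\sqrt\pi}\Big(\frac12+m^2T\Big)e^{-m^2T}.$$
Put $T_0=(1+m^2)^{-1}$. We have $\omega\ge cT^{-3/2}$ and $A\ge cT$ on $(0,T_0]$. For all $T$ we have $\omega\le CT^{-3/2}e^{-m^2T/2}$ and $A\le\min(T,1+\log_+T)$. Considering $m\le1$ and $m\ge1$ separately, we find
$$c\sqrt{T_0}\le\int\omega A\,dT=2\pi e_m'(1)\le C\sqrt{T_0},\qquad\int\omega A^2\,dT\le C\sqrt{T_0}.\tag{18}$$

**Test function.** Put $K_1=8C_2$. In (11) take $y=f+j_T$, where
$$j_T=\frac{\operatorname{sgn}\beta}{4C_2}\Big(\min\big(|\beta|,T^{-2/3}\big)-K_1\Big)_+ .$$
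Where $j_T\ne0$, we have $|f|=1$, $T<K_1^{-3/2}$ and $\alpha(T)|y|\le T+T^{1/3}/4\le\frac12$. So $y$ is admissible, and (13) applies at these points.

Regard $y$ as a nondecreasing Lipschitz function of $u$, and let a prime denote $d/du$. Then
$$\langle yB\rangle=\langle y\beta\rangle+U\langle y'|\nabla u|^2\rangle.$$

**Terms without gradients.** Where $j_T\neq0$,
$$C_2(y^2-1)=C_2|j_T|(2+|j_T|)\le\tfrac12|j_T\beta|.$$
So (12) and (13) give, at every point,
$$Ay\beta+\int_0^Tq_t(y)\frac{dt}{t^2}\ge Af\beta+\frac A2|j_T\beta|+c\min(T,1)(1-|f|).$$
Integrate against $\omega$. The last term gives at least $c\sqrt{T_0}\,(1-|f|)$.

If $|\beta|>2K_1$ and $T\le T_0|\beta|^{-3/2}$, then $|j_T|\ge c|\beta|$. For $|\beta|>2K_1$ the middle term therefore gives at least
$$c\beta^2\int_0^{T_0|\beta|^{-3/2}}T^{-1/2}dT\ge c\sqrt{T_0}\,|\beta|^{5/4}.$$

**Gradient terms.** These are $\big\langle(UAy'-A^2y'^2/8)|\nabla u|^2\big\rangle$. The supports of $f'$ and $j_T'$ are disjoint. By (14), $Aj_T'\le C$ and $f'\le C/\eta$.

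If $C_1$ is large, the contribution of $j_T$ is thus nonnegative. By (18), the contribution of $f$, integrated against $\omega$, is at least
$$\sqrt{T_0}\,(cU-C/\eta)\big\langle f'|\nabla u|^2\big\rangle\ge c\sqrt{T_0}\,U\eta\,\langle|\nabla f|^2\rangle .$$

Add the contributions and divide by $2\pi e_m'(1)$. The left side of (17) is then at least $\langle f\beta\rangle-1+c\Sigma$. Finally $f\beta\ge|\beta|-\eta(1-|f|)$, and (17) follows for small $c_1$. ∎

## 4. Number of Midgap States

In this section $\beta$ is any smooth periodic field, all operators refer to $\beta$, and $f$ is given by (16).

**Proposition 3.** *For $0<\eta\le1$ and $K\ge1$, put*
$$F=\big\langle|\nabla f|\,1_{|f|<1/2}\big\rangle,\qquad G=\big\langle|\beta|^{5/4}1_{|\beta|>K}\big\rangle .$$
*Then*
$$2\pi N_\beta(\eta/8)\le\langle|\beta|\rangle+C\eta\,\langle1-|f|\rangle+C_\eta\big(K^6F+K^{-1/8}G\big).\tag{19}$$

The coefficient of $\langle|\beta|\rangle$ is exactly one, and every error term vanishes for $\beta\equiv\pm1$. The proof occupies the rest of this section.

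Put $\varepsilon=\eta/8$, $P_\pm=1(H_\pm\le\varepsilon)$ and $\rho_\pm(x)=P_\pm(x,x)$.

### 4.1 A Local Density

Let
$$g(\lambda)=\Big(\frac{\sin(\sqrt\lambda/4)}{\sqrt\lambda/4}\Big)^4,\qquad n_\pm(x)=g(H_\pm)(x,x).$$
Then $0\le1-g\le\lambda$, $\;0\le g\le C(1+\lambda)^{-2}$, and $g\ge\frac12$ on $[0,1]$. In particular $\rho_\pm\le2n_\pm$.

The operator $g(\mathcal D^2)$ is a superposition of $e^{is\mathcal D}$ with $|s|\le1$. By finite propagation speed [15] and gauge invariance, $n_\pm(x)$ depends only on the field within distance $2$ of $x$.

**Lemma 3.** *For $\Lambda\ge1$ and every measurable periodic set $O$,*
$$\big\langle1_O(n_++n_-+|\beta|)\big\rangle\le C\Lambda\langle1_O\rangle+C\Lambda^{-1/4}\big\langle|\beta|^{5/4}1_{|\beta|>\Lambda}\big\rangle .$$

*Proof.* The bound for $|\beta|$ is immediate. By symmetry it remains to treat $n_+$. Put
$$W=(\beta-\Lambda)_+,\qquad s=2\Lambda,\qquad R=(H_++W+s)^{-1},\qquad X=R^{1/2}WR^{1/2}.$$
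Here $R=(\Pi^2+V+\Lambda)^{-1}$ with $V\ge0$. Also $sR\le1$ and $\|X\|<1$, because $H_+\ge0$. The operator
$$Y=s(H_++s)^{-1}-sR=sR^{1/2}X(1-X)^{-1}R^{1/2}$$
lies between $0$ and $1$. Since $\min(1,x/(1-x))\le2x$, its singular values are at most twice those of $X$. By (5),
$$\tau Y^2\le\tau Y^{5/4}\le C\Lambda^{-1/4}\langle W^{5/4}\rangle,\qquad s^2\tau(1_OR^2)\le C\Lambda\langle1_O\rangle .$$
Now use $g(H_+)\le Cs^2(H_++s)^{-2}\le2C(s^2R^2+Y^2)$. ∎

### 4.2 Domains

Let $p=\max(0,\min(1,2f))$, and let $\bar p(x)$ be its mean over the unit disc centred at $x$. For $\vartheta\in(\frac12,\frac34)$ put $\Omega=\{\bar p>\vartheta\}$. Let $Z$ be the set of points whose closed disc of radius $5$ meets both $\Omega$ and $\Omega^c$.

The integral of $1_Z(x)$ over $\vartheta$ is at most the oscillation of $\bar p$ on that disc. This oscillation is at most $C\int_{|x'-x|\le6}|\nabla p|$. Since $\langle|\nabla p|\rangle\le2F$, we can fix $\vartheta$ so that $\langle1_Z\rangle\le CF$.

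On $\{\beta\ge\eta/2\}\setminus\Omega$ we have $p-\bar p\ge\frac14$, and $\langle|p-\bar p|\rangle\le\langle|\nabla p|\rangle$. So the set
$$O=Z\cup\big(\{\beta\ge\eta/2\}\setminus\Omega\big)$$
satisfies $\langle1_O\rangle\le CF$. Lemma 3 with $\Lambda=K^5$ gives
$$\big\langle1_O(n_++n_-+|\beta|)\big\rangle\le C\,\Xi,\qquad\Xi=K^5F+K^{-5/4}G.\tag{20}$$
The same bound holds, on the same set $O$, for every smooth periodic field whose modulus is at most $|\beta|$.

Call this domain $\Omega_+$, and construct $\Omega_-$ in the same way from $-\beta$. The two functions $p$ have sum at most $1$, so $\Omega_+$ and $\Omega_-$ are disjoint. We estimate on $\Omega=\Omega_+$. Complex conjugation reverses $\beta$ and exchanges $H_+$ with $H_-$, which gives the corresponding estimates on $\Omega_-$.

Finally put $w(x)=\min(1,\operatorname{dist}(x,\Omega^c))$. Then $|\nabla w|\le1_Z$ and $0\le1_\Omega-w\le1_Z$.

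### 4.3 The Index of a Domain

Choose a smooth periodic cutoff with values in $[0,1]$, equal to $1$ within distance $2$ of $\Omega$ and to $0$ beyond distance $3$. Let $\tilde\beta$ be its product with $\beta$, and let $\tilde n_\pm$ be the corresponding densities.

By (6), the function $\tilde n_+-\tilde n_--\tilde\beta/2\pi$ has mean zero. By locality it equals $n_+-n_--\beta/2\pi$ on $\Omega$ and vanishes outside $\Omega\cup Z$. Applying (20) to $\tilde\beta$, we obtain
$$\big|\big\langle1_\Omega(n_+-n_--\beta/2\pi)\big\rangle\big|\le C\,\Xi .\tag{21}$$

Next we replace $n_\pm$ by $\rho_\pm$. The function $1_{[0,\varepsilon]}-g$ vanishes at $0$, and we write it as $\lambda\kappa(\lambda)$. Then $\kappa_1(\lambda):=\sqrt\lambda\,|\kappa(\lambda)|\le C_\eta\, g(\lambda)$. Cyclicity of $\tau$ gives
$$\tau\big(wH_+\kappa(H_+)\big)-\tau\big(wH_-\kappa(H_-)\big)=\tau\big([D,w]\,D^*\kappa(H_-)\big).$$
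Here $[D,w]$ is multiplication by a function of modulus $|\nabla w|$. By polar decomposition,
$$D^*\kappa(H_-)=\kappa_1(H_+)^{1/2}\,\mathcal V\,\kappa_1(H_-)^{1/2},\qquad\|\mathcal V\|\le1.$$
By Cauchy–Schwarz, the last trace is at most $C_\eta\langle1_Z(n_++n_-)\rangle$ in modulus. Together with (20) and (21), this yields
$$\big\langle1_\Omega(\rho_+-\rho_-)\big\rangle\le\frac{\langle1_\Omega|\beta|\rangle}{2\pi}+C_\eta\,\Xi .\tag{22}$$

### 4.4 States Outside Their Domain

Put $\chi=1-w$ and $\gamma=\chi P_+\chi$. Then $0\le\gamma\le1$ and $\langle1_{\Omega^c}\rho_+\rangle\le\tau\gamma$. The localization identity $\chi H_+\chi=\frac12(\chi^2H_++H_+\chi^2)+|\nabla\chi|^2$ gives
$$\tau(H_+\gamma)\le\varepsilon\,\tau\gamma+\langle1_Z\rho_+\rangle .$$
Let $V_0=2K\,1_{\beta\ge\eta/2}$. The function $V_0\chi^2$ vanishes outside $O$. So by (20),
$$\tau\big((H_++V_0)\gamma\big)\le\frac\eta8\,\tau\gamma+CK\,\Xi .\tag{23}$$

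Let $N_0=\tau\,1(H_++V_0<\eta/4)$. Checking each range of $\beta$ shows that
$$H_++V_0-\frac\eta4\ge\Pi^2+\frac\eta4-W_0,\qquad W_0=\eta\,1_{|\beta|<\eta/2}+|\beta|\,1_{|\beta|>K}.$$
The Birman–Schwinger principle and (5) with exponent $9/8$ give
$$N_0\le C\eta^{-1/8}\langle W_0^{9/8}\rangle\le C\eta\,\langle1-|f|\rangle+C_\eta K^{-1/8}G .$$
Since $H_++V_0\ge0$ and $\gamma\le1$, the left side of (23) is at least $\frac\eta4(\tau\gamma-N_0)$. Therefore
$$\langle1_{\Omega^c}\rho_+\rangle\le\tau\gamma\le C\eta\,\langle1-|f|\rangle+C_\eta\big(K^{-1/8}G+K\,\Xi\big).\tag{24}$$

Add (22) to its counterpart for $\Omega_-$. Since the domains are disjoint,
$$\langle\rho_++\rho_-\rangle\le\frac{\langle|\beta|\rangle}{2\pi}+2\langle1_{\Omega_+^c}\rho_+\rangle+2\langle1_{\Omega_-^c}\rho_-\rangle+C_\eta\,\Xi .$$
Insert (24) and its counterpart. As $K\Xi\le K^6F+K^{-1/8}G$, this proves Proposition 3. ∎

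## 5. Topological Fluid as the Ground State

### 5.1 Proof of Theorem 1

We fix the constants in the following order, with $C$ and $C_\eta$ taken from (19).

1. Choose $\eta\le c_1$ with $C\eta\le c_1/6$.
2. Choose $K\ge2K_1$ with $C_\eta K^{-1/8}\le c_1/6$.
3. Choose $U\ge C_1/\eta$ with $C_\eta K^6(2U\eta)^{-1/2}\le c_1/6$.

None of these choices depends on $B$ or $m$. Put $c_*=e^{-4U}\eta/8$.

We have $G\le\Sigma$. By Cauchy–Schwarz,
$$F\le\big(2\langle1-|f|\rangle\langle|\nabla f|^2\rangle\big)^{1/2}\le(2U\eta)^{-1/2}\,\Sigma .$$
So (15) and (19) give $2\pi N_B(c_*)\le\langle|\beta|\rangle+\frac12c_1\Sigma$. Combining this with (17),
$$\frac{E_m[B]-e_m(1)}{e_m'(1)}\ \ge\ \langle|\beta|\rangle-1+c_1\Sigma\ \ge\ 2\pi N_B(c_*)-1+\frac{c_1}2\Sigma .\tag{25}$$
This proves (2). For $B\equiv\pm1$ the spectrum of $\mathcal D^2$ is $\{0,2,4,\dots\}$, so $N_B(c_*)=1/2\pi$ and equality holds.

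Conversely, suppose that equality holds in (2). Then $\Sigma=0$, so the continuous function $f$ is identically $1$ or identically $-1$. By symmetry take $f\equiv1$. Then $\langle|\beta|\rangle=\langle\beta\rangle=\langle B\rangle$, and (25) forces
$$E_m[B]-e_m(1)=e_m'(1)\big(\langle B\rangle-1\big).$$
This is the equality case of (10) with $y=1$, integrated against the positive weight in (1). By continuity, (9) with $\xi=\alpha(t)$ is an equality for all $t$ and $x$. Thus $\theta_+/\theta_-=e^{2t}$ everywhere. Letting $t\to0$ and using (4), we get $B\equiv1$. ∎

By (4), $12\pi mE_m[B]\to\langle B^2\rangle$ as $m\to\infty$, and likewise $12\pi m\,e_m'(b)\to2b$. Since $c_*$ does not depend on $m$, Theorem 1 also gives a sharp counting bound for the Pauli operator.

**Corollary.** *For every smooth periodic $B$ and every $b>0$,*
$$N_B(c_*b)\le\frac{\langle B^2\rangle+b^2}{4\pi b},$$
*with equality for $B\equiv\pm b$.*

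### 5.2 Proof of Theorem 2

Put $b=\pi\delta$ and $N=N_B(c_*b)$. We bound the three terms of (3).

*Holons.* The two valleys together have $2N$ states per unit area with $H^2-m^2\le c_*b$. Since $\gamma_h\le1$,
$$\tau\big((H^2-m^2)\gamma_h\big)\ge c_*b\,(\delta-2N)_+ .$$

*Spinons.* The compression of $Q$ to $\{H<0\}$ is nonpositive, and $H+m\le0$ there. Its compression to $\{H>0\}$ is nonnegative, and $H+m>0$ there. The kernel of $H$ is trivial unless $m=0$, and then it does not contribute. Hence
$$\tau(HQ)=m\delta+\tau\big((H+m)Q\big)\ge m\delta .$$

*The sea.* Theorem 1 gives $2E_m[B]\ge2e_m(b)-2\pi e_m'(b)(\delta-2N)$.

Adding the three bounds,
$$\mathcal E-m\delta-2e_m(b)\ge\frac{c_*b}{2M}(\delta-2N)_+-2\pi e_m'(b)(\delta-2N).$$
By (18) and scaling, $0<e_m'(b)\le Cb/\sqrt{m^2+b}$. So the right side is nonnegative if $c_0$ is small enough.

Equality requires equality in Theorem 1, so $B\equiv\pm b$ and $2N=\delta$. The holon energy must then vanish. The kernel of $H^2-m^2$ has exactly $\delta$ holon states per unit area, so $\gamma_h$ is the projection onto it.

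Equality also requires $\tau((H+m)Q)=0$. Hence $\gamma_s=1$ on $\{H<-m\}$ and $\gamma_s=0$ on $\{H>-m\}$. The undoped state has $\delta$ spinons per unit area in the level $H=-m$, both for $m>0$ and for $m=0$. Since $\tau Q=-\delta$, this level is empty.

These two states attain the bound. They consist of full and empty Landau levels, so their densities are uniform and their currents vanish. They therefore satisfy the local constraints. ∎

### 5.3 Properties of the Fluid

The properties that the argument for superconductivity in [1, §4.4] takes as input now follow from Theorem 2.

1. The flux is tied to the doping by $\delta=|B|/\pi$, and its sign is chosen spontaneously.
2. The state is uniform. Every periodic crystal of solitons and every periodic domain pattern has strictly higher energy.
3. The single-particle spectrum is gapped. The holon gap is $\pi\delta/M$, and the spinon gap is $\sqrt{m^2+2\pi\delta}-m$.
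4. The fluid is nevertheless compressible, because $d^2\mathcal E/d\delta^2=2\pi^2e_m''(\pi\delta)$ is positive and finite.

## 6. Conclusion

For light holons, the topological fluid is the global ground state of the static abelian gauge model, and it is unique up to gauge and time reversal. The reason is inequality (2): low modes are never cheaper than in a uniform field, whether or not the index protects them.

The result has three limits.

- **The constants are small.** We have not evaluated $c_*$ or $c_0$. Some restriction is necessary in Theorem 1, since $B=0$ with $m=0$ forces $c_*\le\frac13$.
- **Heavy holons are not covered.** The case $M=\infty$, $m=0$ is the continuum form of the flux phase conjecture near half filling, and it is not settled here.
- **The gauge field is static and abelian.** The other bond fields of [1, §5.4] are omitted. The step from this ground state to the London equations remains the linear-response argument of [1, 16].
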